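\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\oY}{\overline Y}
\newcommand{\ff}[2]{#1^{\underline{#2}}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title[Positivity of Pl\"ucker polynomials]{Coincident root strata, degenerations of quotients, and positivity of Pl\"ucker polynomials}
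\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of lines having prescribed tangencies with a general hypersurface of degree $d$ is a polynomial in $d$. These Pl\"ucker polynomials are the Schur coefficients of the equivariant classes of the coincident root strata in the space of binary forms. We give a closed, subtraction-free formula for the class of every stratum. We deduce that all Pl\"ucker polynomials are positive in the shifted binomial basis, as conjectured by B\'erczi and Feh\'er. In fact they are positive in the shifted monomial basis, and binomial nonnegativity holds with a smaller shift than the predicted one. By a degeneration in a Quot scheme we extend binomial nonnegativity to the Schur numbers attached to any family of zero-dimensional schemes. The same degeneration gives a Riemann--Hurwitz inequality for manifolds with nef cotangent bundle. B\'erczi and Feh\'er also conjectured that the coefficients in the binomial basis are log-concave. We prove this for two infinite families only; the general case remains open.
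\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the formulas of Pl\"ucker, a general plane curve of degree $d\ge 4$ has $3d(d-2)$ flex lines and $\frac12 d(d-2)(d-3)(d+3)$ bitangents. The same question may be asked for any pattern of tangencies. Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a nonempty partition with all parts at least $2$, and set
\[
N:=\lambda_1+\dots+\lambda_\ell,\qquad
\tilde\lambda:=(\lambda_1-1,\dots,\lambda_\ell-1),\qquad
M:=N-\ell .
\]
For $d\ge N$, the \emph{coincident root stratum} $Y_\lambda(d)$ consists of the binary forms of degree $d$ having $\ell$ distinct roots of multiplicities $\lambda_1,\dots,\lambda_\ell$, all other roots being simple. Its closure has codimension $M$, and its $\GL_2$-equivariant class has a Schur expansion
\begin{equation}\label{E:defP}
[\oY_\lambda(d)]=\sum_{0\le j\le M/2}P_{\lambda,j}(d)\,s_{M-j,j}.
\end{equation}
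The \emph{Pl\"ucker number} $P_{\lambda,j}(d)$ counts the lines in $\Pbb^{M-j+1}$ which have contact of type $\lambda$ with a general hypersurface of degree $d$ and meet a general linear space of codimension $M-2j+1$; see \cite{FJ,BF}.

These numbers have been computed by several methods. Colley \cite{Colley} approached them through multiple point formulas. K\H{o}m\H{u}ves \cite{Komuves} and Feh\'er, N\'emethi and Rim\'anyi \cite{FNR} gave general expressions for the classes $[\oY_\lambda(d)]$, as localization sums or by means of generating functions. Feh\'er and Juh\'asz \cite{FJ} found a recursion on $\lambda$, proved that $P_{\lambda,j}(d)$ is a polynomial in $d$, and determined its leading term.

B\'erczi and Feh\'er \cite{BF} expanded these polynomials at the smallest degree in which the stratum exists:
\begin{equation}\label{E:defC}
P_{\lambda,j}(N+x)=\sum_{r\ge0}C_{\lambda,j,r}\binom xr .
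\end{equation}
They conjectured that the sequence $(C_{\lambda,j,r})_r$ is nonnegative and log-concave. They outlined an approach through the recursion, in which the missing step is a positive transition formula. Our main goal is to prove the nonnegativity, for all $\lambda$ and $j$. We do so by replacing the recursion with a closed formula in which every term is positive. We do not prove the log-concavity in general.

\subsection{Statement of results}
The first part of the paper (\S\S\ref{s:classes}--\ref{s:zeros}) concerns binary forms. Let $a,b$ be the weights of the two coordinate linear forms. Write $c_1=a+b$ and $c_2=ab$, and write $s_n=s_{n,0}$. Put
\[
y:=d-M,\qquad
\omega_i:=(M-i)a+ib,\qquad
q_i:=i(d-i)\,c_1^2+(d-2i)^2c_2 .
\]
For $0\le k\le M/2$ define
\begin{equation}\label{E:Theta}
\Theta_{M,k}:=q_0q_1\cdots q_{k-1}
\sum_{n=0}^{M-2k}y^n\,s_n\;e_{M-2k-n}(\omega_k,\omega_{k+1},\dots,\omega_{M-k}),
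\end{equation}
where $e_p$ is the $p$-th elementary symmetric polynomial. These classes depend on $\lambda$ only through $M$. The main result is the following formula (\S\ref{ss:proof}).

\begin{theorem}\label{thm:main}
For every $d\ge N$,
\[
[\oY_\lambda(d)]=\frac{y(y-1)\cdots(y-\ell+1)}{|\Aut\lambda|}
\sum_{0\le k\le M/2}K_{(M-k,k),\tilde\lambda}\;\Theta_{M,k}.
\]
Here $K_{(M-k,k),\tilde\lambda}$ is a Kostka number, and $\Aut\lambda\subseteq S_\ell$ is the stabilizer of $(\lambda_1,\dots,\lambda_\ell)$.
\end{theorem}

Positivity can be read off from this formula, and we give the argument at once.

\begin{corol}[Positivity of Pl\"ucker polynomials]\label{cor:pos}
Let $0\le j\le M/2$. The polynomial $P_{\lambda,j}$ is nonzero; let $D$ be its degree.
\begin{itemize}
\item[(a)] For $0\le r\le D$, the coefficient of $x^r$ in $P_{\lambda,j}(N+x)$ is positive.
\item[(b)] For $0\le r\le D$, the coefficient $C_{\lambda,j,r}$ in \eqref{E:defC} is positive.
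\item[(c)] The polynomial $P_{\lambda,j}(M+y)$ is a nonnegative combination of the $\binom yr$.
\end{itemize}
\end{corol}

\begin{proof}
Let $\mathcal S$ be the set of polynomials in $y$ whose coefficients are nonnegative combinations of Schur polynomials in $a,b$. It is closed under sums and products, and it contains $y$, $c_1$, $c_2$ and all $s_n$. For $0\le i<M/2$ we have
\[
q_i=i(y+M-i)\,c_1^2+(y+M-2i)^2c_2\in\mathcal S
\]
and
\begin{equation}\label{E:pair}
(1+\omega_i)(1+\omega_{M-i})=1+Mc_1+i(M-i)\,c_1^2+(M-2i)^2c_2 .
\end{equation}
If $M$ is even, then $\omega_{M/2}=\frac M2c_1$. Therefore each $e_p(\omega_k,\dots,\omega_{M-k})$ is a polynomial in $c_1,c_2$ with nonnegative coefficients, and $\Theta_{M,k}\in\mathcal S$. By Theorem~\ref{thm:main},
\begin{equation}\label{E:G}
P_{\lambda,j}(M+y)=y(y-1)\cdots(y-\ell+1)\,G(y),
\end{equation}
where $G$ has nonnegative coefficients.

Next we check that $G\ne0$. We have $K_{(M),\tilde\lambda}=1$, and the value of $\Theta_{M,0}$ at $y=0$ is $e_M(\omega_0,\dots,\omega_M)$. In the product of the factors \eqref{E:pair}, choose the term $Mc_1$ for $i=0$ and the term $i(M-i)c_1^2$ for $0<i<M/2$; for even $M$, choose also $\omega_{M/2}$. This shows that $c_1^M$ occurs in $e_M(\omega_0,\dots,\omega_M)$ with a positive coefficient. Every $s_{M-j,j}$ occurs in $c_1^M$, so $G(0)>0$.

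Substituting $y=x+\ell$ in \eqref{E:G} gives $(x+1)\cdots(x+\ell)\,G(x+\ell)$. Since $\ell\ge1$, this proves (a). Each $x^n$ is a nonnegative combination of the $\binom xr$ in which $\binom xn$ has coefficient $n!$, so (a) implies (b). Finally, (c) follows from \eqref{E:G} and the identity $y\binom yr=(r+1)\binom y{r+1}+r\binom yr$.
\end{proof}

Part (b) is the conjectured positivity. It also shows that the sequence has no internal zeros, which is part of the definition of binomial log-concavity in \cite{BF}. The shift $M$ in (c) cannot be lowered in general: for flex lines $M=2$, and $3d(d-2)$ is negative at $d=1$. In \cite{BF} there are parallel conjectures for the Chern classes of $\Sym^d\C^2$. For those classes, positivity was proved in the first cases in \cite{BF} and in general by Dong and Zhao \cite{DZ}, who also obtained log-concavity in certain ranges.

On the log-concavity of the $C_{\lambda,j,r}$ we prove the following (\S\ref{s:zeros}). The second case covers the classical counts of lines with a single point of maximal contact.

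\begin{theorem}\label{thm:lc}
Assume that $j=0$, or that $\lambda$ has one part and $j=\lfloor M/2\rfloor$. Then all zeros of $P_{\lambda,j}$ are real, and the sequence $(C_{\lambda,j,r})_r$ is log-concave.
\end{theorem}

The second part of the paper (\S\ref{s:twist}) is independent of the first, and shows that binomial nonnegativity is not special to lines. Let $V$ and $X$ be projective varieties and let $p:V\times X\to V$ be the projection. A \emph{family of length $N$} is a coherent sheaf $\cF$ on $V\times X$ which is flat over $V$ and whose fibers are zero-dimensional of length $N$. For a line bundle $L$ on $X$, we denote by $\cF[L]:=p_*(\cF\otimes L)$ the associated vector bundle of rank $N$ on $V$. We write $\Delta P(d)=P(d+1)-P(d)$.

\begin{theorem}\label{thm:twist}
Let $\cF$ be a family of length $N$ such that $p_*\cF$ is nef, and let $L$ be a globally generated line bundle on $X$. For a partition $\mu$ of $\dim V$, set
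\[
P(d):=\int_V s_\mu\bigl(\cF[L^{\otimes d}]\bigr).
\]
Then $\Delta^rP(0)\ge0$ for all $r\ge0$. In other words, for $d\ge0$ the function $P(d)$ is a nonnegative combination of the $\binom dr$.
\end{theorem}

This applies to every subvariety of the Hilbert scheme of points of $\Pbb^n$ (Corollary~\ref{cor:hilb}), and it gives a second, geometric proof that $C_{\lambda,j,r}\ge0$ (Example~\ref{ex:second}). The tool is MacPherson's graph construction \cite{MacPherson}, \cite[\S18.1]{Fulton}. We carry it out in a Quot scheme, so that the correction terms are again families to which the theorem applies and the construction can be iterated. For vector bundles, the same argument yields a Riemann--Hurwitz inequality (Corollary~\ref{cor:RH}).

\subsection{Conventions and notation}
The ground field is $\C$, and a variety is an integral scheme. For a vector bundle $E$, the class $s_\mu(E)$ is the Schur polynomial in the Chern roots of $E$, so that $s_{(1^k)}(E)=c_k(E)$. We write $\ff zn=z(z-1)\cdots(z-n+1)$. In \cite{BF}, the coefficient which we call $P_{\lambda,j}$ is indexed by $M-j$.


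\section{Equivariant classes of coincident root strata}\label{s:classes}

\subsection{Preliminaries}
Let $\Pol^d$ be the space of forms of degree $d$ in two variables $\xi,\eta$. The diagonal torus of $\GL_2$ acts on $\xi$ and $\eta$ with weights $a$ and $b$, hence on $\xi^{d-i}\eta^i$ with weight $(d-i)a+ib$. We identify $H^*_{\GL_2}(\Pol^d)$ with the ring of symmetric polynomials in $\Z[a,b]$. The class of an invariant linear subspace is the product of the weights of the quotient. Set $w:=a-b$.

We will use two standard facts on symmetric polynomials in two variables \cite[Chapter~7]{Stanley}. The first is the formula
\begin{equation}\label{E:schur}
s_{M-k,k}(u,v)=\frac{u^{M-k+1}v^k-u^kv^{M-k+1}}{u-v}\qquad(0\le k\le M/2).
\end{equation}
The second is the expansion of a product of complete symmetric polynomials:
\begin{equation}\label{E:kostka}
\prod_{i=1}^\ell\frac{u^{\lambda_i}-v^{\lambda_i}}{u-v}
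=\sum_{0\le k\le M/2}K_{(M-k,k),\tilde\lambda}\;s_{M-k,k}(u,v).
\end{equation}

Treat $d$ as an indeterminate. For integers $s,t\ge0$ let
\begin{equation}\label{E:pi}
\pi_{s,t}:=\prod_{i=0}^{s-1}\bigl((d-i)a+ib\bigr)\prod_{i=0}^{t-1}\bigl(ia+(d-i)b\bigr),
\end{equation}
and define a $\Z$-linear map
\[
\Pi:\Z[u,v]\longrightarrow\Z[a,b,d],\qquad u^sv^t\longmapsto\pi_{s,t}.
\]
The next lemma restates the known localization formula for these classes (cf.~\cite{Komuves,FNR}). We include a proof in order to fix the signs.

\begin{lemma}\label{lem:loc}
For every integer $d\ge N$,
\[
|\Aut\lambda|\cdot[\oY_\lambda(d)]
=\frac1{w^\ell}\,\Pi\Bigl(\prod_{i=1}^\ell(u^{\lambda_i}-v^{\lambda_i})\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\Pbb^1$ be the space of lines in $\Pol^1$, and consider
\[
\cY:=\Bigl\{([L_1],\dots,[L_\ell],f)\ :\ \prod_iL_i^{\lambda_i}\text{ divides }f\Bigr\}
\subseteq(\Pbb^1)^\ell\times\Pol^d .
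\]
This is an equivariant subbundle of corank $N$ of the trivial bundle over $(\Pbb^1)^\ell$. The projection $\cY\to\Pol^d$ is proper and maps a dense open subset onto $Y_\lambda(d)$, so its image is $\oY_\lambda(d)$.

Let $f\in Y_\lambda(d)$, and suppose that $\prod_iL_i^{\lambda_i}$ divides $f$. Since $\lambda_i\ge2$, each $L_i$ is a multiple factor of $f$. The multiple factors of $f$ have total multiplicity $N$, so $\prod_iL_i^{\lambda_i}$ accounts for all of them. There are $\ell$ such factors, hence the $[L_i]$ are distinct and $L_i$ has multiplicity exactly $\lambda_i$ in $f$. Thus $\cY\to\oY_\lambda(d)$ has degree $|\Aut\lambda|$, and
\begin{equation}\label{E:push}
|\Aut\lambda|\cdot[\oY_\lambda(d)]=\int_{(\Pbb^1)^\ell}c_N(\Pol^d/\cY),
\end{equation}
where the Chern class and the integral are equivariant.

We evaluate the integral by the localization theorem \cite{AB}. The fixed points correspond to subsets $S\subseteq\{1,\dots,\ell\}$, with $L_i=\eta$ for $i\in S$ and $L_i=\xi$ otherwise. The tangent weight of $\Pbb^1$ is $w$ at $[\eta]$ and $-w$ at $[\xi]$. Put $s=\sum_{i\in S}\lambda_i$. The fiber of $\cY$ at the fixed point is $\eta^s\xi^{N-s}\Pol^{d-N}$. The quotient has as a basis the monomials $\xi^{d-i}\eta^i$ with $i<s$ and $\xi^i\eta^{d-i}$ with $i<N-s$, so the product of its weights is $\pi_{s,N-s}$. The contribution of $S$ is therefore $(-1)^{\ell-|S|}w^{-\ell}\pi_{s,N-s}$. Summing over $S$ gives the statement.
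\end{proof}

\subsection{A difference relation}
The sum in Lemma~\ref{lem:loc} alternates in sign and has a denominator. Both features are removed by the following property of $\Pi$, which is the key step.

\begin{lemma}\label{lem:diff}
If $g\in\Z[u,v]$ is homogeneous of degree $n$, then
\[
\Pi\bigl((u-v)g\bigr)=(d-n)\,w\,\Pi(g).
\]
\end{lemma}

\begin{proof}
It suffices to treat $g=u^sv^t$ with $s+t=n$. By \eqref{E:pi},
\[
\pi_{s+1,t}-\pi_{s,t+1}
=\pi_{s,t}\cdot\bigl((d-s)a+sb-ta-(d-t)b\bigr)
=(d-s-t)\,w\,\pi_{s,t}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:kostka}
For every integer $d\ge N$,
\[
|\Aut\lambda|\cdot[\oY_\lambda(d)]
=\ff y\ell\sum_{0\le k\le M/2}K_{(M-k,k),\tilde\lambda}\;\Pi\bigl(s_{M-k,k}(u,v)\bigr).
\]
\end{prop}

\begin{proof}
Let $g$ be the polynomial \eqref{E:kostka}, which is homogeneous of degree $M$. Then $\prod_i(u^{\lambda_i}-v^{\lambda_i})=(u-v)^\ell g$. Applying Lemma~\ref{lem:diff} in the degrees $N-1,N-2,\dots,M$ gives
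\[
\Pi\bigl((u-v)^\ell g\bigr)=(d-N+1)\cdots(d-M)\,w^\ell\,\Pi(g)=\ff y\ell\,w^\ell\,\Pi(g).
\]
Now use Lemma~\ref{lem:loc} and \eqref{E:kostka}.
\end{proof}

\subsection{The closed formula: proof of the main theorem}\label{ss:proof}
It remains to evaluate $\Pi$ on a single Schur polynomial.

\begin{prop}\label{prop:theta}
For $0\le k\le M/2$ we have $\Pi\bigl(s_{M-k,k}(u,v)\bigr)=\Theta_{M,k}$.
\end{prop}

\begin{proof}
By \eqref{E:schur} and Lemma~\ref{lem:diff},
\begin{equation}\label{E:two}
y\,w\,\Pi(s_{M-k,k})=\pi_{M-k+1,k}-\pi_{k,M-k+1}.
\end{equation}
Both terms on the right are divisible by $\pi_{k,k}$. Since
\[
\bigl((d-i)a+ib\bigr)\bigl(ia+(d-i)b\bigr)=i(d-i)(a+b)^2+(d-2i)^2ab=q_i,
\]
we have $\pi_{k,k}=q_0\cdots q_{k-1}$. The remaining factors may be written as
\[
(d-i)a+ib=\omega_i+ya,\qquad ia+(d-i)b=\omega_{M-i}+yb,
\]
with $k\le i\le M-k$. This range is preserved by $i\mapsto M-i$. Hence the right-hand side of \eqref{E:two} equals
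\begin{multline*}
q_0\cdots q_{k-1}\Bigl(\prod_{i=k}^{M-k}(\omega_i+ya)-\prod_{i=k}^{M-k}(\omega_i+yb)\Bigr)\\
=q_0\cdots q_{k-1}\sum_{n=0}^{M-2k}y^{n+1}(a^{n+1}-b^{n+1})\,
e_{M-2k-n}(\omega_k,\dots,\omega_{M-k}).
\end{multline*}
As $a^{n+1}-b^{n+1}=w\,s_n$, this is $y\,w\,\Theta_{M,k}$. We conclude by cancelling $yw$ in the domain $\Z[a,b,d]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Propositions~\ref{prop:kostka} and~\ref{prop:theta}.
\end{proof}

\begin{example}
Let $M=2$, so that $y=d-2$ and $(\omega_0,\omega_1,\omega_2)=(2a,a+b,2b)$. Then $e_1=3s_1$ and $e_2=2s_2+6s_{1,1}$, and
\[
\Theta_{2,0}=(y^2+3y+2)s_2+(3y+6)s_{1,1}=d(d-1)s_2+3d\,s_{1,1},\qquad
\Theta_{2,1}=d^2s_{1,1}.
\]
For $\lambda=(3)$ the Kostka numbers are $1,0$, and $P_{(3),1}=3d(d-2)$. For $\lambda=(2,2)$ they are $1,1$, and $P_{(2,2),1}=\frac12(d-2)(d-3)(d^2+3d)$. These are Pl\"ucker's formulas.
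\end{example}

\begin{example}
Let $\lambda=(2,2,2)$, so that $M=3$, $y=d-3$, and the Kostka numbers are $1,2$. For the weights $3a,\,2a+b,\,a+2b,\,3b$ we have
\[
e_1=6s_1,\qquad e_2=11s_2+21s_{1,1},\qquad e_3=6s_3+42s_{2,1}.
\]
The coefficient of $s_{2,1}$ is $6y^2+32y+42$ in $\Theta_{3,0}$, and it is $(y+3)^3$ in $\Theta_{3,1}$. The number of tritangent lines to a general surface in $\Pbb^3$ which meet a general line is thus
\begin{align*}
P_{\lambda,1}(d)&=\tfrac13\,y(y-1)(y-2)(y^3+12y^2+43y+48)\\
&=\tfrac13\,d(d-3)(d-4)(d-5)(d^2+3d-2).
\end{align*}
The coefficients $C_{\lambda,1,r}$ are $624,\ 3184,\ 6768,\ 7680,\ 4912,\ 1680,\ 240$.
\end{example}


\section{Real zeros and log-concavity}\label{s:zeros}

In this section we prove Theorem~\ref{thm:lc}. Corollary~\ref{cor:pos} locates the real zeros of $P_{\lambda,j}$, so the work consists in excluding the non-real ones.

\subsection{A criterion for binomial log-concavity}
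The following criterion belongs to the theory of P\'olya frequency sequences; cf.~\cite{Brenti}. We give a short proof.

\begin{lemma}\label{lem:real}
Let $Q(x)=\prod_i(x+\gamma_i)$ with all $\gamma_i>0$, and write $Q(x)=\sum_rC_r\binom xr$. Then $C_r^2\ge C_{r-1}C_{r+1}$ for all $r\ge1$.
\end{lemma}

\begin{proof}
Write $Q=\sum_r\alpha_r\ff xr$, so that $C_r=r!\,\alpha_r$, and let $A(t)=\sum_r\alpha_rt^r$. We show by induction on $\deg Q$ that $A$ has only real zeros. Multiplying $Q$ by $x+\gamma$ replaces $A$ with $(t+\gamma)A+tA'$. If $A$ has real zeros $\rho_i$ and $\Ima t>0$, then
\[
\frac{(t+\gamma)A+tA'}{tA}=1+\frac\gamma t+\sum_i\frac1{t-\rho_i}
\]
has negative imaginary part, and in particular is nonzero. This completes the induction. Newton's inequalities for $A$ imply $\alpha_r^2\ge\frac{r+1}r\alpha_{r-1}\alpha_{r+1}$, which is the claim.
\end{proof}

\subsection{Two families of Pl\"ucker polynomials}

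\begin{proof}[Proof of Theorem~\ref{thm:lc}]
By Corollary~\ref{cor:pos}(a), every real zero of $P_{\lambda,j}(N+x)$ is negative. In view of Lemma~\ref{lem:real}, it suffices to show that all zeros are real.

Let $j=0$. Setting $a=1$ and $b=0$ in \eqref{E:defP} isolates $P_{\lambda,0}$. This substitution kills $\pi_{s,t}$ for $t>0$, so Lemma~\ref{lem:loc} gives $P_{\lambda,0}(d)=\ff dN/|\Aut\lambda|$, whose zeros are real.

Now let $\lambda=(N)$ and $j=\lfloor M/2\rfloor\ge1$, where $M=N-1$. By \eqref{E:schur} and Lemma~\ref{lem:loc}, $P_{\lambda,j}$ is the coefficient of $a^{N-j}b^j$ in $\pi_{N,0}-\pi_{0,N}$. For non-real $d$ this gives
\begin{equation}\label{E:flex}
P_{\lambda,j}(d)=\ff dN\bigl(e_j(z)-e_{N-j}(z)\bigr),\qquad
z_i:=\frac i{d-i}\quad(1\le i\le M).
\end{equation}
Suppose that $\Ima d>0$. Then the zeros $-z_i$ of $h(t)=\prod_i(t+z_i)$ lie in the open upper half-plane. By the Gauss--Lucas theorem, so do the zeros of $h^{(n)}$ for $0\le n\le M$. Hence $h^{(n)}(0)=n!\,e_{M-n}(z)$ is nonzero for these $n$. For $n<M$ the ratio
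\[
\frac{h^{(n+1)}(0)}{h^{(n)}(0)}=\sum_{h^{(n)}(\rho)=0}\frac{-1}{\rho}
\]
has positive imaginary part. That is, $e_k(z)/e_{k+1}(z)$ has argument in $(0,\pi)$ for $0\le k<M$.

We have $N-j\le M$ and $N-2j\in\{1,2\}$. Therefore $e_j(z)/e_{N-j}(z)$ is a product of one or two such ratios, and it cannot equal $1$. By \eqref{E:flex}, $P_{\lambda,j}(d)\ne0$. Since $P_{\lambda,j}$ has real coefficients, all its zeros are real.
\end{proof}


\section{Degenerations of quotients and positivity under twisting}\label{s:twist}

We use the following form of the theorem of Fulton and Lazarsfeld \cite{FL}, \cite[Theorem~8.3.9]{Lazarsfeld}: if $E$ is a nef vector bundle on a projective variety $V$ and $\mu$ is a partition of $\dim V$, then
\begin{equation}\label{E:FL}
\int_Vs_\mu(E)\ge0 .
\end{equation}
Globally generated bundles are nef, and nefness is preserved by pull-backs, direct sums and quotients \cite[\S6.2]{Lazarsfeld}.

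\subsection{The graph construction in a Quot scheme}
Let $V$ and $X$ be projective varieties, and let $m=\dim V$. On coherent sheaves whose support is finite over $V$, the functor $p_*$ is exact and commutes with base change. Such a sheaf is flat over $V$ if and only if its direct image is locally free.

\begin{prop}\label{prop:graph}
Let $\varphi:\cF\to\cF'$ be a homomorphism of families of length $N$ on $V\times X$ which is an isomorphism over some point of $V$. Then there exist finitely many projective varieties $V_i$ of dimension $m$, morphisms $V_i\to V$, integers $n_i>0$, and families $\cF_i$ of length $N$ on $V_i\times X$, with the following properties.
\begin{itemize}
\item[(i)] Each $\cF_i$ is a quotient of the pull-back of $\cF\oplus\cF'$.
\item[(ii)] For every line bundle $H$ on $X$ and every partition $\mu$ of $m$,
\[
\int_Vs_\mu(\cF'[H])-\int_Vs_\mu(\cF[H])=\sum_in_i\int_{V_i}s_\mu(\cF_i[H]).
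\]
\end{itemize}
\end{prop}

\begin{proof}
Let $Q\to V$ be the relative Quot scheme of quotients of length $N$ of $\cF\oplus\cF'$. It is projective over $V$. The projections onto $\cF$ and $\cF'$ define sections $\sigma,\sigma':V\to Q$, which are closed embeddings.

Let $V^\circ\subseteq V$ be the dense open set where $p_*\varphi$, and hence $\varphi$, is an isomorphism. On $V\times\Pbb^1\times X$ consider the homomorphism
\[
\psi=(t_0\cdot\mathrm{id},\ t_1\cdot\varphi):\ \cF\otimes\cO_{\Pbb^1}(-1)\longrightarrow\cF\oplus\cF' .
\]
Its direct image on $V\times\Pbb^1$ is a map of vector bundles which is injective on the fibers over the open set
\[
U:=\bigl(V\times\{t_0\ne0\}\bigr)\cup\bigl(V^\circ\times\Pbb^1\bigr).
\]
Thus the cokernel of $\psi$ is flat of length $N$ over $U$, and it defines a section over $U$ of $Q\times\Pbb^1\to V\times\Pbb^1$. Let $\Gamma\subseteq Q\times\Pbb^1$ be the closure of the image of this section. It is a projective variety of dimension $m+1$ which dominates $\Pbb^1$, and $\Gamma\to V\times\Pbb^1$ is an isomorphism over $U$. Let $\cG$ be the universal quotient on $\Gamma\times X$.

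We compare two fibers of $\Gamma\to\Pbb^1$. The set $V\times\{[1:0]\}$ is contained in $U$, and there the cokernel of $\psi$ is $\cF'$. So the fiber over $[1:0]$ is $\sigma'(V)$, with multiplicity one. On $V^\circ\times\{[0:1]\}$ the cokernel of $\psi$ is $\cF$. So the fiber over $[0:1]$ contains $\sigma(V)$ as a component of multiplicity one. Let $V_i$ be its other components and $n_i$ their multiplicities. Then
\[
[\sigma'(V)]=[\sigma(V)]+\sum_in_i[V_i]\qquad\text{in }A_m(\Gamma).
\]
Let $\cF_i$ be the restriction of $\cG$ to $V_i\times X$. Property (i) holds by construction, and (ii) follows by capping this equality with $s_\mu(\cG[H])$.
\end{proof}

It is important for what follows that $V_i$, $n_i$ and $\cF_i$ do not depend on $H$.

\subsection{Positivity of iterated differences}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Fix $X$, $L$, $N$ and $\mu$. We use induction on $r$, for all pairs $(V,\cF)$ at once. The case $r=0$ is \eqref{E:FL}.

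Let $r\ge1$. Since $L$ is globally generated, it has a section which vanishes at no point of the finite support of a chosen fiber of $\cF$. Multiplication by this section is a homomorphism $\varphi:\cF\to\cF':=\cF\otimes L$ satisfying the hypothesis of Proposition~\ref{prop:graph}. Taking $H=L^{\otimes d}$ in part (ii) of the proposition, we obtain for all $d$
\begin{equation}\label{E:step}
\Delta P(d)=\sum_in_iP_i(d),\qquad
P_i(d):=\int_{V_i}s_\mu\bigl(\cF_i[L^{\otimes d}]\bigr).
\end{equation}

The evaluation map $H^0(X,L)\otimes\cF\to\cF'$ is surjective. Hence $p_*\cF'$ is a quotient of a direct sum of copies of $p_*\cF$, and it is nef. By part (i), the direct image of $\cF_i$ on $V_i$ is a quotient of the pull-back of $p_*\cF\oplus p_*\cF'$, so it is nef as well. The induction hypothesis therefore applies to each $(V_i,\cF_i)$, and \eqref{E:step} gives
\[
\Delta^rP(0)=\sum_in_i\,\Delta^{r-1}P_i(0)\ge0 .
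\]
The last assertion of the theorem is Newton's formula $P(d)=\sum_r\Delta^rP(0)\binom dr$.
\end{proof}

Let $\cO(d)^{[N]}$ be the tautological bundle on the Hilbert scheme of subschemes $Z\subseteq\Pbb^n$ of length $N$, with fiber $H^0(Z,\cO_Z(d))$.

\begin{corol}\label{cor:hilb}
Let $V$ be a closed subvariety of this Hilbert scheme, and let $\mu$ be a partition of $\dim V$. Then for $d\ge N-1$ the function $\int_Vs_\mu(\cO(d)^{[N]})$ is a nonnegative combination of the $\binom{d-N+1}r$.
\end{corol}

\begin{proof}
A scheme of length $N$ imposes independent conditions on forms of degree $N-1$, so $\cO(N-1)^{[N]}$ is globally generated. Apply Theorem~\ref{thm:twist} with $L=\cO(1)$ to the structure sheaf of the universal subscheme, twisted by $\cO(N-1)$.
\end{proof}

Integrals of this type, with $s_\mu$ a Chern class, occur in counts of singular hypersurfaces. G\"ottsche's expression for the number of nodal plane curves \cite{Goettsche} is an instance.

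\begin{example}\label{ex:second}
We recover the inequalities $C_{\lambda,j,r}\ge0$ without using Theorem~\ref{thm:main}. Let $S$ be the tautological subbundle on the Grassmannian of lines in $X=\Pbb^{M-j+1}$. Let $\Omega$ be the Schubert variety of lines meeting a linear space of codimension $M-2j+1$. Then $\dim\Omega=M$ and $\int_\Omega s_{M-k,k}(S^\vee)=\delta_{jk}$.

Let $V$ be the fiber product over $\Omega$ of $\ell$ copies of the universal line. It has dimension $N$, and it parametrizes a line together with points $p_1,\dots,p_\ell$ on it. The divisors $\sum_i\lambda_ip_i$ on these lines form a subscheme $\mathcal Z\subseteq V\times X$, flat of length $N$ over $V$. For $d\ge N$, the bundle $p_*\cO_{\mathcal Z}(d)$ is the quotient of $\Sym^dS^\vee$ corresponding to $\Pol^d/\cY$. In particular it is globally generated, and \eqref{E:push} gives
\[
|\Aut\lambda|\cdot P_{\lambda,j}(d)=\int_Vc_N\bigl(p_*\cO_{\mathcal Z}(d)\bigr).
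\]
It remains to apply Theorem~\ref{thm:twist} with $\cF=\cO_{\mathcal Z}(N)$ and $L=\cO(1)$.
\end{example}

\subsection{A consequence for vector bundles: the Riemann--Hurwitz inequality}
When $X$ is a point, a family of length $N$ is a vector bundle of rank $N$.

\begin{corol}\label{cor:RH}
{\rm(a)} Let $E\to E'$ be a generically bijective map of nef vector bundles on a projective variety $V$. Then $\int_Vs_\mu(E')\ge\int_Vs_\mu(E)$ for every partition $\mu$ of $\dim V$.

{\rm(b)} Let $f:V\to W$ be a surjective morphism between nonsingular projective varieties of dimension $n$, both with nef cotangent bundle. Then
\[
\int_Vs_\mu(\Omega^1_V)\ge\deg f\cdot\int_Ws_\mu(\Omega^1_W)
\]
for every partition $\mu$ of $n$. In particular the topological Euler characteristics satisfy $(-1)^n\chi(V)\ge\deg f\cdot(-1)^n\chi(W)$.
\end{corol}

\begin{proof}
In Proposition~\ref{prop:graph} the bundles $\cF_i$ are quotients of pull-backs of $E\oplus E'$, so they are nef. Part (a) then follows from \eqref{E:FL}. For (b), apply (a) to $f^*\Omega^1_W\to\Omega^1_V$. The last inequality is the case $\mu=(1^n)$.
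\end{proof}

\begin{remark}
The closest earlier result known to us is the Hurwitz-type inequality of Amerik, Rovinsky and Van de Ven \cite{ARV}. It compares the top Chern classes of twisted cotangent bundles under a finite morphism, assuming that the twisted cotangent bundle of the target is globally generated. An inequality of the same shape for Euler characteristics of aspherical manifolds was proposed by Edmonds \cite{Edmonds} in real dimension four. Part (b) establishes it in every dimension for surjective holomorphic maps between projective manifolds carrying K\"ahler metrics of nonpositive sectional curvature, since these manifolds have nef cotangent bundle.
\end{remark}


\end{document}
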